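\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Main Theorem \ref{thm.main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\re}{\mathord{\restriction}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HLtc}{\mathrm{HL}^{tc}}
\DeclareMathOperator{\dom}{dom}

\title{Big Ramsey degrees at weakly compact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The saturated linear order and the saturated graph of uncountable size $\kappa$ are known to have finite big Ramsey degrees when $\kappa$ stays measurable after many Cohen subsets are added to it. Models of this hypothesis come from strong cardinals. We show that the exact consistency strength of the conclusion is one weakly compact cardinal. The same holds for the saturated $k$-clique-free graphs and for Zhang's tail cone theorem. In a forcing extension of $L$, each of these statements characterizes weak compactness.

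The proof runs Dobrinen's forcing argument for the Henson graphs at cardinals below $\kappa$, where the remainder of an iteration does the work of an ultrafilter. We also show that the tail cone theorem fails at every inaccessible cardinal in $L$, and after one Cohen real is added to any model.
\end{abstract}

\maketitle

\section{Overview}

An uncountable cardinal satisfies the analogue of Ramsey's Theorem exactly when it is weakly compact. At $\omega$, Ramsey's Theorem extends to the rationals, the Rado graph and the Henson graphs, provided a bounded number of colors is accepted in place of one. It is natural to ask what the same extension costs at an uncountable cardinal.

Let $\kappa=\kappa^{<\kappa}$ be uncountable. Write $\bQ_\kappa$ for the saturated dense linear order of size $\kappa$, and $\mathcal H_{k,\kappa}$ for the saturated $K_k$-free graph of size $\kappa$, where $3\le k<\omega$. Write $\mathcal H_{\infty,\kappa}$ for the $\kappa$-Rado graph. Each is universal for the orders or graphs of its kind and size. Such a structure $\mathbf K$ has \emph{finite big Ramsey degrees} if for each $n$ there is a $t<\omega$ such that every coloring of the $n$-element subsets of $\mathbf K$ with fewer than $\kappa$ colors takes at most $t$ values on some copy of $\mathbf K$.

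\begin{question}\label{q}
What is the consistency strength of finite big Ramsey degrees at an uncountable cardinal? Can a weakly compact cardinal suffice?
\end{question}

The published upper bounds are strong cardinals. We prove that a weakly compact cardinal suffices, which matches the lower bound.

\section{Introduction}

\subsection{A brief history}

The degrees of the rationals and the Rado graph were bounded using Milliken's theorem \cite{Mil}, which rests on the Halpern--L\"auchli Theorem \cite{HL}; see \cite{Dev,Sau}. Dobrinen \cite{Dob20,Dob23} treated the Henson graphs. She coded them by trees and adapted Harrington's forcing proof of the Halpern--L\"auchli Theorem, using conditions whose extensions create no new \emph{pre-cliques}, that is, no new cliques in the common neighborhood of a set of nodes. Zucker \cite{Zuc} simplified and generalized this work.

Shelah \cite{She} carried Harrington's proof to an uncountable $\kappa$, assuming that $\kappa$ is measurable after sufficiently many Cohen subsets are added to it. Under this hypothesis, D\v zamonja, Larson and Mitchell determined the big Ramsey degrees of $\bQ_\kappa$ and of the $\kappa$-Rado graph \cite{DLM1,DLM2}. Under the same hypothesis, Zhang \cite{Zha} proved the \emph{tail cone} theorem $\HLtc(d,{<}\kappa,\kappa)$ (Definition \ref{def.tc}). It replaces the fusion arguments available at $\omega$, and he derived from it an optimal polarized relation for products of $\bQ_\kappa$. His hypothesis in dimension $d\ge 2$ is forced from a $(\kappa+2d+1)$-strong cardinal.

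Dobrinen and Hathaway \cite[Question 1.2]{DH1} raised the problem of consistency strength. For the ordinary Halpern--L\"auchli Theorem on $d$ trees, they lowered the bound to a $(\kappa+d)$-strong cardinal. Question 30 of \cite{Dob17} asks for the same reduction in Zhang's work. Dobrinen and Shelah \cite{DS} treat singular cardinals, and obtain failures at cardinals which are not weakly compact.

\subsection{Main theorem}

\begin{thmA}
There is a class forcing extension $V[G]$ in which every weakly compact cardinal $\kappa$ of $V$ remains weakly compact and satisfies the following.
\begin{enumerate}
\item[(a)] $\HLtc(d,{<}\kappa,\kappa)$ holds for all $1\le d<\omega$.
\item[(b)] $\bQ_\kappa$ and all $\mathcal H_{k,\kappa}$, $3\le k\le\infty$, have finite big Ramsey degrees.
\end{enumerate}
Conversely, in ZFC, if $\kappa$ is inaccessible and \textup{(a)} holds for $d=1$, or if $\kappa=\kappa^{<\kappa}>\omega$ and one of the structures in \textup{(b)} has finite big Ramsey degrees, then $\kappa$ is weakly compact in $L$.
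\end{thmA}

Thus each of these statements is equiconsistent with a weakly compact cardinal. If $V=L$, then in $V[G]$ each holds exactly at the weakly compact cardinals. By \cite{Zha}, the polarized relation also holds in $V[G]$. We prove finiteness of the degrees and do not compute them.

\subsection{Outline of paper}

There are three phases. Phase I, in Sections \ref{sec.trees} and \ref{sec.ext}, introduces ranked trees. The rank abstracts the pre-cliques of \cite{Dob23} and the ages of \cite{Zuc}, and our forcing is that of \cite{Dob23} with conditions of size less than $\kappa$.

Phase II, in Sections \ref{sec.HL} and \ref{sec.model}, proves a Ramsey theorem for ranked trees. Section \ref{sec.HL} follows the fusion of Shelah and Zhang, but uses only a \emph{thread} in place of a name for an ultrafilter. The principal new step is in Section \ref{sec.model}. In an iteration modeled on the lottery preparation of Hamkins \cite{Ham}, a coloring of a tall tree provides a thread for its own restriction to a lower height $\lambda$. Weak compactness then lifts the conclusion from such $\lambda$ to $\kappa$. The related idea of evaluating a coloring on actual generic branches appears at $\omega$ in the work of Lambie-Hanson and Zucker \cite{LZ}.

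Phase III, in Sections \ref{sec.shape} and \ref{sec.main}, deduces finite degrees. As in \cite{Dob23}, we choose a copy of the graph in which each pre-clique has a private witness. Section \ref{sec.fail} shows that a large cardinal hypothesis alone does not yield the tail cone theorem.

\section{Ranked trees}\label{sec.trees}

Unless stated otherwise, $\kappa$ is inaccessible.

\subsection{Definitions and notation}

A \emph{closed $\kappa$-tree} is a tree $T\subseteq V_\kappa$ of height $\kappa$, possibly with several roots, such that:
\begin{itemize}
\item each level $T(\gamma)$ has size less than $\kappa$;
\item each node has an immediate successor;
\item for limit $\delta<\kappa$, each chain meeting all levels below $\delta$ lies below exactly one node of $T(\delta)$.
\end{itemize}
We write $t\re\gamma$ for the predecessor of $t$ on level $\gamma$, and likewise for sets and tuples. A \emph{level set} is a nonempty subset of one level.

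\begin{defn}
A \emph{strong subtree} $S$ of $T$ consists of a strictly increasing sequence $\langle a_\alpha:\alpha<\kappa\rangle$ and sets $S(\alpha)\subseteq T(a_\alpha)$ with the following property. Put
\[
b_\alpha=\sup_{\beta<\alpha}(a_\beta+1),\qquad
Y(\alpha)=\{y\in T(b_\alpha): y\re a_\beta\in S(\beta)\text{ for all }\beta<\alpha\}.
\]
Then $t\mapsto t\re b_\alpha$ is a bijection from $S(\alpha)$ onto $Y(\alpha)$.
\end{defn}

So $Y(0)$ is the set of roots, and $Y(\alpha+1)$ is the set of all immediate successors of members of $S(\alpha)$. Note that $\alpha\le b_\alpha\le a_\alpha$. If every node of $T$ splits, then $S$ is perfect; we do not require this in general.

\begin{defn}[\cite{Zha,DH2}]\label{def.tc}
$\HLtc(d,{<}\kappa,\kappa)$ is the following statement. Let $T_0,\dots,T_{d-1}$ be closed $\kappa$-trees. For $\zeta<\kappa$, let $c_\zeta$ color $\bigcup_\gamma\prod_{i<d}T_i(\gamma)$ with fewer than $\kappa$ colors. Then there are strong subtrees $S_i$ with a common sequence $\langle a_\alpha\rangle$ such that $c_\zeta(\vec t\,)=c_\zeta(\vec t\re a_\zeta)$ whenever $\zeta\le\beta$ and $\vec t\in\prod_{i<d}S_i(\beta)$.
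\end{defn}

\begin{defn}
A \emph{ranked tree} is a closed $\kappa$-tree $T$ together with a distinguished immediate successor $t^*$ of each node, called \emph{blank}, and a function $\rho$ from finite level sets to $\omega$, such that:
\begin{enumerate}
\item[(R1)] $\rho(X\re\gamma)\le\rho(X)$ for $\gamma$ below the level of $X$;
\item[(R2)] if $X$ lies on a limit level $\delta$, then $\rho(X)=\sup_{\gamma<\delta}\rho(X\re\gamma)$;
\item[(R3)] if $X\subseteq T(\gamma+1)$ contains a blank successor, then $\rho(X)=\rho(X\re\gamma)$.
\end{enumerate}
A strong subtree \emph{preserves rank} if $\rho(X)=\rho(X\re b_\alpha)$ for all finite level sets $X\subseteq S(\alpha)$.
\end{defn}

Let $\vec s$ and $\vec t$ be $d$-tuples, each lying on one level. We call $\vec t$ a \emph{faithful extension} of $\vec s$ if each $t_i$ extends or equals $s_i$, and $\rho(\{t_i:i\in u\})=\rho(\{s_i:i\in u\})$ for all nonempty $u\subseteq d$.

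\begin{defn}\label{def.inst}
An \emph{instance} $\cA$ at $\kappa$ consists of a ranked tree $T$, a well-ordering $\lhd$ of $T$, a number $1\le d<\omega$, and colorings $c_\zeta$ ($\zeta<\kappa$) of the $d$-tuples of nodes lying on a common level. Each $c_\zeta$ takes values in an ordinal $\sigma_\zeta<\kappa$. We regard $\cA$ as a subset of $V_\kappa$.

For a strong subtree $S$, call $\vec t\in S(\beta)^d$ \emph{increasing} if $t_0\re b_\beta\lhd\dots\lhd t_{d-1}\re b_\beta$. A \emph{solution} of $\cA$ is a rank preserving strong subtree $S$ such that, for all $\alpha<\kappa$, all injective $\vec s\in S(\alpha)^d$ and all $\zeta\le b_\alpha$, the coloring $c_\zeta$ is constant on the increasing faithful extensions of $\vec s$ in $\bigcup_{\beta\ge\alpha}S(\beta)^d$.

Let $\mathrm{EH}(\kappa)$ be the statement that $\kappa$ is inaccessible and every instance at $\kappa$ has a solution.
\end{defn}

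\begin{lem}\label{lem.tc}
$\mathrm{EH}(\kappa)$ implies $\HLtc(d,{<}\kappa,\kappa)$ for all $d$. Moreover, $\HLtc(1,{<}\kappa,\kappa)$ implies that $\kappa$ is weakly compact.
\end{lem}

\begin{proof}
Let $T$ be the disjoint union of the $T_i$, with $\rho=0$ and arbitrary blank successors. Let $\lhd$ list $T_0$ first, then $T_1$, and so on, and extend the colorings by $0$. In a solution, every member of $\prod_i(S(\beta)\cap T_i)$ is increasing. Since $\zeta\le b_\zeta$, the first assertion follows.

For the second, let $f:[\kappa]^2\to2$. For $t\in2^{<\kappa}$ put $c_\zeta(t)=f(\zeta,|t|)$ if $\zeta<|t|$, and $c_\zeta(t)=0$ otherwise. Following one branch of the resulting subtree, we see that $f(\zeta,a_\beta)$ is independent of $\beta>\zeta$. Choose $\langle\beta_\xi:\xi<\kappa\rangle$ with $a_{\beta_\xi}<\beta_\eta$ for $\xi<\eta$. Then $f(a_{\beta_\xi},a_{\beta_\eta})$ depends only on $\xi$. Hence $\kappa\to(\kappa)^2_2$.
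\end{proof}

\subsection{Trees coding Henson graphs}\label{sub.code}

Fix $3\le k\le\infty$. Let $\Sigma=\{*,0,1,\dots,k-2\}$ if $k$ is finite, and $\Sigma=\{*,0\}$ if $k=\infty$. These letters are taken to be distinct from all sequences. Define $\bT$ by recursion on levels: $\bT(\gamma)$ consists of the sequences $t$ of length $\gamma$ with $t(\xi)\in\Sigma\cup\bT(\xi)$ for all $\xi<\gamma$. This is a closed $\kappa$-tree. The blank successor of $t$ is $t^\frown{*}$.

For $k=\infty$ let $\rho=0$. For finite $k$, give the root rank $0$, and use (R2) at limit levels. For $X\subseteq\bT(\xi+1)$, write $X^-=X\re\xi$, and define $\rho(X)$ as follows.
\begin{itemize}
\item If all members of $X$ end in the same number $a\in\Sigma$, then $\rho(X)=\max\{\rho(X^-),a\}$.
\item If they all end in the same node $v\in\bT(\xi)$, then
\[\rho(X)=\max\{\rho(X^-),\ \min\{k-1,\,1+\rho(X^-\cup\{v\})\}\}.\]
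\item Otherwise $\rho(X)=\rho(X^-)$.
\end{itemize}
Then (R1)--(R3) hold. A number $a$ acts as a private witness to a clique of size $a$.

Let $\mathbf G$ be the graph whose vertices are the nodes $t$ with $\rho(\{t\})\le k-2$. Vertices $s,t$ with $|s|<|t|$ are adjacent if and only if $t(|s|)=s$.

\begin{lem}\label{lem.free}
For finite $k$, the graph $\mathbf G$ is $K_k$-free.
\end{lem}

\begin{proof}
Suppose $v_1,\dots,v_a$ is a clique listed by increasing length, and $X$ is a finite level set above it with $x(|v_i|)=v_i$ for all $x\in X$ and all $i$. We claim that $\rho(X)\ge\min\{a,k-1\}$. This follows by induction on $a$: apply the induction hypothesis to $(X\re|v_a|)\cup\{v_a\}$, then the second clause in the definition of $\rho$, and then (R1). So the longest vertex of a $k$-clique would have rank $k-1$.
\end{proof}

\section{Extension Lemmas}\label{sec.ext}

Fix a ranked tree $T$. For a set $I$, let $\bP_T(I)$, or $\bP(I)$, consist of the functions $p$ from a nonempty subset of $I$ of size less than $\kappa$ into one level of $T$. That level is the \emph{height} of $p$. Put $q\le p$ if:
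\begin{itemize}
\item $\dom q\supseteq\dom p$, and $q(i)$ extends or equals $p(i)$ for $i\in\dom p$;
\item $\rho(q[u])=\rho(p[u])$ for all finite nonempty $u\subseteq\dom p$.
\end{itemize}
A greatest element is added when we force with $\bP(I)$.

\begin{lem}\label{lem.ext}
\begin{enumerate}
\item Each descending sequence in $\bP(I)$ of length less than $\kappa$ has a lower bound.
\item Suppose $p\in\bP(I)$, the set $J\subseteq I$ meets $\dom p$, and $r\in\bP(J)$ satisfies $r\le p\re J$. Then there is a $q\le p$ with $q\re J=r$.
\item $\bP(I)$ has the $\kappa^+$-chain condition.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take the union of the domains and the limit of the nodes at each index. Ranks are preserved by (R1) and (R2).

For (2), extend each $p(i)$ with $i\notin J$ to the height of $r$, using blank successors and limits only. A finite $u\subseteq\dom p$ is either contained in $J$ or contains such an index. In the first case its rank is preserved because $r\le p\re J$. In the second it is preserved by (R2) and (R3).

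For (3), two conditions of equal height which agree on their common domain are compatible, their union being a common extension. Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma applies.
\end{proof}

Blank extensions also show that a generic filter for $\bP(I)$ determines a cofinal branch of $T$ for each $i\in I$.

\section{A Halpern--L\"auchli-style theorem for ranked trees}\label{sec.HL}

Fix an instance $\cA$ at $\kappa$. Let $\theta=\beth_\omega(\kappa)^+$ and $\bP=\bP_T(\theta)$. Members of $[\theta]^d$ are identified with increasing tuples.

A \emph{pattern} for $q\in\bP$ is a function $f$ from a subset of $\kappa\times[\dom q]^d$ into $\kappa$, with $|f|<\kappa$. We say that $q$ \emph{realizes} $f$ if $c_\zeta(q\circ u)=f(\zeta,u)$ for all $(\zeta,u)\in\dom f$.

\begin{defn}
A \emph{thread} for $\cA$ is a $\bP$-name $\dot F$ for a function from $\kappa\times[\theta]^d$ to $\kappa$ with the following property. If $f$ is a pattern for $q$ and $q\Vdash\check f\subseteq\dot F$, then some $q'\le q$ with $\dom q'=\dom q$ realizes $f$.
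\end{defn}

\begin{thm}\label{thm.HL}
Every instance which has a thread has a solution.
\end{thm}

The proof is in two parts. Part I puts the thread in canonical form, and Part II builds the subtree.

\medskip\noindent\textbf{Part I.}
For $u\in[\theta]^d$ and $\zeta<\kappa$, choose a maximal antichain of conditions deciding $\dot F(\zeta,u)$. By the chain condition, there is a set $D_u\subseteq\theta$ of size $\kappa$ containing $u$ and the domains of all these conditions, for all $\zeta$. Enumerate $D_u$ without repetition as $\langle\delta_i(u):i<\kappa\rangle$, with $\delta_i(u)=u_i$ for $i<d$.

For $r\in\bP(\kappa)$, define $r^u\in\bP$ by $r^u(\delta_i(u))=r(i)$, and let
\[
\Phi_u=\{(r,\zeta,\varepsilon): r^u\Vdash\dot F(\zeta,u)=\varepsilon\}.
\]
By the Erd\H os--Rado Theorem, $\theta\to(\kappa)^{2d}_{2^\kappa}$. So there is an $E\subseteq\theta$ of order type $\kappa$ such that, for $u,v\in[E]^d$:
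\begin{itemize}
\item $\Phi_u$ is a fixed set $\Phi$;
\item the truth of $\delta_i(u)=\delta_j(v)$ depends only on $i$, $j$ and the relative order of the entries of $u$ and $v$.
\end{itemize}

Say that $r\in\bP(\kappa)$ \emph{gives $\zeta$ the value $\varepsilon$} if $(r,\zeta,\varepsilon)\in\Phi$. This value is unique and is inherited by extensions of $r$. The conditions giving $\zeta$ a value are dense. Indeed, $r^u$ has a common extension $p$ with a member of the chosen antichain, and $p\re D_u$ still extends both.

The next lemma is our form of Shelah's lemma on supports \cite{She}. For $I\subseteq d$, let $u\re I$ be the subtuple of $u$ on the positions in $I$.

\begin{lem}\label{lem.can}
There are sets $I_i\subseteq d$ and an equivalence relation $\sim$ on $\kappa$ such that for $u,v\in[E]^d$,
\[
\delta_i(u)=\delta_j(v)\iff i\sim j\text{ and }u\re I_i=v\re I_j.
\]
If $i\sim j$, then $|I_i|=|I_j|$. For $i<d$ we have $I_i=\{i\}$ and $i\sim0$.
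\end{lem}

\begin{proof}
Declare $(i,u)$ and $(j,v)$ in $\kappa\times[\bQ]^d$ equivalent if $\delta_i(u')=\delta_j(v')$ for $u',v'\in[E]^d$ in the same relative order as $u,v$. This is an equivalence relation invariant under $\Gamma=\mathrm{Aut}(\bQ,<)$. The class $x$ of $(i,u)$ is fixed by the pointwise stabilizer of $u$.

For finite $A,B\subseteq\bQ$, the pointwise stabilizers of $A$ and $B$ generate that of $A\cap B$; see \cite[Section 4.5]{Jec}. So there is a least finite set $\mathrm{supp}(x)\subseteq u$ whose pointwise stabilizer fixes $x$, and $\mathrm{supp}(gx)=g[\mathrm{supp}(x)]$ for $g\in\Gamma$. Hence $\mathrm{supp}(x)=u\re I_i$ for some $I_i$ independent of $u$.

Let $i\sim j$ if the corresponding classes lie in one $\Gamma$-orbit. If $x$ and $gx$ have the same support, then $g$ fixes that finite set pointwise, so $gx=x$. Thus two classes are equal exactly when they have the same orbit and the same support. The remaining assertions are immediate.
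\end{proof}

For a set $Y$, let $\Lambda(Y)$ consist of the pairs $([i],\vec z\,)$, where $[i]$ is a $\sim$-class and $\vec z$ is an injective tuple from $Y$ of length $|I_i|$. We identify $y\in Y$ with $([0],\langle y\rangle)$ and call it a \emph{main index}. For injective $\vec y\in Y^d$, define
\[
\iota_{\vec y}:\kappa\to\Lambda(Y),\qquad \iota_{\vec y}(i)=([i],\vec y\re I_i).
\]
This map is injective. For if $\iota_{\vec y}(i)=\iota_{\vec y}(j)$, then $i\sim j$ and $I_i=I_j$, so $\delta_i(u)=\delta_j(u)$ and $i=j$. Also $\iota_{\vec y}(i)=y_i$ for $i<d$, so $\iota_{\vec y}(i)$ is not a main index for $i\ge d$.

If the domain of $P\in\bP(\Lambda(Y))$ contains $Y$, put $P_{\vec y}=P\circ\iota_{\vec y}\in\bP(\kappa)$.

\begin{lem}\label{lem.step}
Let $Y$ be a level set of $T$, let $P\in\bP(\Lambda(Y))$ satisfy $Y\subseteq\dom P$, and let $\eta<\kappa$. There is a $Q\le P$ such that for all injective $\vec y\in Y^d$ and all $\zeta\le\eta$:
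\begin{enumerate}
\item $Q_{\vec y}$ gives $\zeta$ a value;
\item if $y_0\lhd\dots\lhd y_{d-1}$, then this value is $c_\zeta(Q(y_0),\dots,Q(y_{d-1}))$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $|Y|\ge d$. There are fewer than $\kappa$ pairs $(\vec y,\zeta)$. Treat them one at a time, using density and Lemma \ref{lem.ext}(2) with $J=\iota_{\vec y}[\kappa]$, and taking lower bounds at limits. This gives $P'\le P$ satisfying (1).

Fix an order embedding $\pi:(Y,\lhd)\to E$. Let $J$ now be the union of the ranges of the $\iota_{\vec y}$ over all $\lhd$-increasing $\vec y$. By Lemma \ref{lem.can},
\[
\iota_{\vec y}(i)\mapsto\delta_i(\pi\circ\vec y\,)
\]
is a well-defined injection of $J$ into $\theta$. Let $q\in\bP$ be the image of $P'\re J$. For increasing $\vec y$ we have $q\le(P'_{\vec y})^{\pi\circ\vec y}$. So $q$ forces $\dot F(\zeta,\pi\circ\vec y\,)$ to be the value which $P'_{\vec y}$ gives $\zeta$.

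These values form a pattern for $q$. Since $\dot F$ is a thread, some $q'\le q$ with the same domain realizes it. Carry $q'$ back to $J$ and apply Lemma \ref{lem.ext}(2) to obtain $Q\le P'$.
\end{proof}

\noindent\textbf{Part II.}
We define $a_\beta$, $S(\beta)$, and conditions $Q^\beta\le P^\beta$ in $\bP(\Lambda(Y(\beta)))$ by recursion. The condition $P^\beta$ will have height $b_\beta$ and satisfy $P^\beta(y)=y$ for all $y\in Y(\beta)$.

Given $P^\beta$, take $Q^\beta$ from Lemma \ref{lem.step} with $\eta=b_\beta$. Let $a_\beta$ be its height, and let $S(\beta)=Q^\beta[Y(\beta)]$. Because $Q^\beta\le P^\beta$, the result will be a rank preserving strong subtree.

It remains to define $P^\beta$. Let $P^0$ be the identity on $Y(0)$. Suppose $\beta>0$. For $x=([i],\vec z\,)\in\Lambda(Y(\beta))$ and $\gamma<\beta$, write $x^\gamma=([i],\vec z\re b_\gamma)$, provided $\vec z\re b_\gamma$ is injective. Here each entry of $\vec z$ is restricted to level $b_\gamma$.

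If $\beta=\gamma+1$, the domain of $P^\beta$ consists of the $x$ with $x^\gamma\in\dom Q^\gamma$. Put $P^\beta(y)=y$ at main indices, and $P^\beta(x)=Q^\gamma(x^\gamma)^*$ at all other indices. In both cases $P^\beta(x)$ is an immediate successor of $Q^\gamma(x^\gamma)$.

If $\beta$ is a limit, the domain consists of the $x$ with $x^\gamma\in\dom Q^\gamma$ for some $\gamma<\beta$. This then holds for all larger $\gamma<\beta$, and the nodes $Q^\gamma(x^\gamma)$ increase. Let $P^\beta(x)$ be their limit. At a main index $y$ this limit is $y$.

In both cases the domain has size less than $\kappa$.

\begin{lem}\label{lem.inherit}
Let $\alpha\le\beta$ and $\vec y\in Y(\beta)^d$. Suppose $\vec z=\vec y\re b_\alpha$ is injective and $\vec y$ is a faithful extension of $\vec z$. Then $Q^\beta_{\vec y}\le Q^\alpha_{\vec z}$.
\end{lem}

\begin{proof}
We use induction on $\beta$, for all $\alpha$. The case $\beta=\alpha$ is trivial. By (R1), ranks are constant along the tuples $\vec y^{\,\gamma}=\vec y\re b_\gamma$, $\alpha\le\gamma\le\beta$. So the conditions $Q^\gamma_{\vec y^{\,\gamma}}$, $\alpha\le\gamma<\beta$, form a descending sequence. It suffices to show that $P^\beta_{\vec y}$ is a lower bound. Note that $\iota_{\vec y}(i)^\gamma=\iota_{\vec y^{\,\gamma}}(i)$.

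For limit $\beta$, the claim follows from (R1) and (R2). Let $\beta=\gamma+1$, and let $u$ be a finite nonempty subset of the domain of $Q^\gamma_{\vec y^{\,\gamma}}$. If $u\subseteq d$, its rank is unchanged, by faithfulness and (R1). Otherwise $P^\beta_{\vec y}[u]$ contains a blank successor, and (R3) applies.
\end{proof}

Finally, let $\vec s\in S(\alpha)^d$ be injective and let $\zeta\le b_\alpha$. Put $\vec z=\vec s\re b_\alpha$, and let $\varepsilon$ be the value which $Q^\alpha_{\vec z}$ gives $\zeta$. Let $\vec t\in S(\beta)^d$ be an increasing faithful extension of $\vec s$, and put $\vec y=\vec t\re b_\beta$.

Since $S$ preserves rank, $\vec y$ is a faithful extension of $\vec z$. By Lemma \ref{lem.inherit}, $Q^\beta_{\vec y}$ gives $\zeta$ the value $\varepsilon$. By Lemma \ref{lem.step}(2), $c_\zeta(\vec t\,)=\varepsilon$. Hence $S$ is a solution, and Theorem \ref{thm.HL} is proved.\hfill$\square$

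\section{Solving all instances at a weakly compact cardinal}\label{sec.model}

Let $\bR$ be the Easton support iteration along the ordinals which is trivial except at the inaccessible cardinals $\lambda$ that are not weakly compact in $V$. At such a stage it forces with the lottery sum of the posets $\bP_T(\beth_\omega(\lambda)^+)$, over all ranked trees $T$ of height $\lambda$ in $V^{\bR_\lambda}$. The lottery sum is the disjoint union with a new greatest element, so a generic filter selects one summand and is generic for it.

Each iterand is ${<}\lambda$-closed and smaller than any larger inaccessible. We use the following standard properties of such iterations \cite{Cum}, with conditions represented as partial functions of least possible rank. The iteration preserves ZFC. For every inaccessible $\lambda$:
\begin{itemize}
\item $\bR_\lambda=\bR\cap V_\lambda$, and $\lambda$ remains inaccessible;
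\item each set of rank less than $\lambda$ in the extension has a name in $V_\lambda$;
\item the stages after $\lambda$ add no sequences of ordinals of length less than the next inaccessible;
\item if $\lambda$ is Mahlo, then $\bR_\lambda$ has the $\lambda$-chain condition.
\end{itemize}

\begin{thm}\label{thm.model}
If $\kappa$ is weakly compact, then $\bR$ forces $\mathrm{EH}(\kappa)$.
\end{thm}

Stage $\kappa$ is trivial, and later stages do not change $V_{\kappa+1}$. So it suffices to consider a generic $G\subseteq\bR_\kappa$. Fix a name $\dot\cA\subseteq V_\kappa$ which is forced to be an instance $\cA$ at $\kappa$.

In $V[G]$, there are club many $\lambda<\kappa$ for which the set $\cA_\lambda=\cA\cap V[G]_\lambda$ satisfies
\begin{equation}\label{eq.elem}
\cA_\lambda=(\dot\cA\cap V_\lambda)^G
\quad\text{and}\quad
(V[G]_\lambda,\in,\cA_\lambda)\prec(V[G]_\kappa,\in,\cA).
\end{equation}
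For the first equation, both sides describe continuous filtrations of $\cA$ by sets of size less than $\kappa$. By the $\kappa$-chain condition, some club $C_0\in V$ is forced to consist of such $\lambda$.

Let $C\subseteq C_0$ be the club of $\lambda$ with $(V_\lambda,\in,C_0\cap\lambda)\prec(V_\kappa,\in,C_0)$. If $\lambda\in C$ is inaccessible, then $C\cap\lambda$ is unbounded in $\lambda$. Moreover, $\dot\cA\cap V_\lambda$ is then an $\bR_\lambda$-name. By \eqref{eq.elem}, its value $\cA_\lambda$ is an instance at $\lambda$ in $V[G_\lambda]$, namely the restriction of $\cA$ to the levels and colorings below $\lambda$.

\begin{lem}\label{lem.thread}
If $\lambda\in C$ is inaccessible and not weakly compact, then $\cA_\lambda$ has a thread in $W=V[G_\lambda]$.
\end{lem}

\begin{proof}
Let $\theta$ and $\bP$ be defined from $\cA_\lambda$ in $W$, and let $H$ be $\bP$-generic over $W$. Since $\bP$ is a summand at stage $\lambda$, we may continue $G_\lambda*H$ to a generic $G\subseteq\bR_\kappa$. Let $\cA=\dot\cA^G$, with tree $T$ and colorings $c_\zeta$.

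For $\xi<\theta$, the filter $H$ gives a branch through the first $\lambda$ levels of $T$. As $T$ is closed in $V[G]$, this branch has a limit $x_\xi\in T(\lambda)$. Define
\[
F(\zeta,u)=c_\zeta(x_{u_0},\dots,x_{u_{d-1}})\qquad(\zeta<\lambda,\ u\in[\theta]^d).
\]
By \eqref{eq.elem}, the values of $F$ are below $\lambda$. The stages after $\lambda$ add no $\theta$-sequences of ordinals, so $F\in W[H]$.

We claim that $F$ has the following property.
\begin{itemize}
\item[$(\dagger)$] If $q\in H$ and $f\subseteq F$ is a pattern for $q$, then some $q'\le q$ in $\bP$ with the same domain realizes $f$.
\end{itemize}
By (R1) and (R2), the map $\xi\mapsto x_\xi$ on $\dom q$ extends $q$ without changing ranks. It realizes $f$, but it has height $\lambda$. After we renumber $\dom q$ by an ordinal below $\lambda$, both $q$ and $f$ belong to $V[G]_\lambda$. So by \eqref{eq.elem} there is such an extension of height less than $\lambda$. It lies in $V[G]_\lambda=W_\lambda$, which proves $(\dagger)$.

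Property $(\dagger)$ is absolute between $V[G]$ and $W[H]$. Hence $\bP$ forces over $W$ that some function $F:\lambda\times[\theta]^d\to\lambda$ satisfies $(\dagger)$. Any name for such a function is a thread.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.model}]
We show by induction on inaccessible $\lambda\in C\cup\{\kappa\}$ that
\begin{equation}\label{eq.ind}
\bR_\lambda\Vdash\text{``$\dot\cA\cap V_\lambda$ has a solution.''}
\end{equation}
If $\lambda$ is not weakly compact, apply Lemma \ref{lem.thread}, and then Theorem \ref{thm.HL} inside $V[G_\lambda]$.

Suppose $\lambda$ is weakly compact. The induction hypothesis is a first order statement about
\[
(V_\lambda,\in,\bR_\lambda,\dot\cA\cap V_\lambda,C\cap\lambda).
\]
By Keisler's extension property \cite[Theorem 4.5]{Kan}, this structure has a transitive elementary extension $(X,\in,\bR',\dot\cA',C')$ with $\lambda\in X$. In $X$, the cardinal $\lambda$ is inaccessible. It belongs to $C'$, because $C'$ is closed and $C'\cap\lambda=C\cap\lambda$ is unbounded in $\lambda$. Also $V_\lambda^X=V_\lambda$, and the traces of $\bR'$ and $\dot\cA'$ on $V_\lambda$ are $\bR_\lambda$ and $\dot\cA\cap V_\lambda$.

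By elementarity, $X$ satisfies \eqref{eq.ind}. A $V$-generic $G_\lambda$ is also $X$-generic, so $X[G_\lambda]$ contains a solution. The models $X[G_\lambda]$ and $V[G_\lambda]$ have the same sets of rank less than $\lambda$, and being a solution is a first order property over those sets. So it is a solution in $V[G_\lambda]$.

The case $\lambda=\kappa$ is the theorem.
\end{proof}

\section{Ramsey theorem for shapes}\label{sec.shape}

We return to the tree $\bT$ of Subsection \ref{sub.code}, with $k$ fixed.

\begin{defn}
An \emph{embedding} is a map $e:\bT\to\bT$, extended to be the identity on $\Sigma$, for which there is a strictly increasing sequence $\langle a_\alpha:\alpha<\kappa\rangle$ such that:
\begin{enumerate}
\item[(E1)] $e[\bT(\alpha)]\subseteq\bT(a_\alpha)$, and $e(t\re\alpha)=e(t)\re a_\alpha$ for $\alpha<|t|$;
\item[(E2)] $e(t)(a_\alpha)=e(t(\alpha))$ for $\alpha<|t|$;
\item[(E3)] $\rho(e[X])=\rho(X)$ for all finite level sets $X$.
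\end{enumerate}
\end{defn}

Embeddings are closed under composition. As before, let $b_\alpha=\sup_{\beta<\alpha}(a_\beta+1)$.

\begin{lem}\label{lem.emb}
\begin{enumerate}
\item If $e$ is an embedding and $X\subseteq\bT(\alpha)$ is a finite level set, then $e[X]\re b_\alpha$ has the same size and rank as $X$. In particular, $e$ is injective and induces an embedding of $\mathbf G$ into itself.
\item For each rank preserving strong subtree $S$, there is an embedding with $e[\bT(\alpha)]\subseteq S(\alpha)$ for all $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $e$ is injective and satisfies (E1)--(E3) below level $\alpha$. For $t\in\bT(\alpha)$, these clauses dictate the restriction $y(t)$ of $e(t)$ to level $b_\alpha$. It is the root if $\alpha=0$. It is $e(s)^\frown e(l)$ if $t=s^\frown l$. It is $\bigcup_{\beta<\alpha}e(t\re\beta)$ if $\alpha$ is a limit. The map $y$ is injective, and the recursive definition of $\rho$ gives $\rho(y[X])=\rho(X)$.

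This proves the first sentence of (1) by induction. The second follows from (E2) and (E3). For (2), note inductively that $y(t)\in Y(\alpha)$, and let $e(t)$ be the member of $S(\alpha)$ above $y(t)$.
\end{proof}

Let $\vec x=(x_0,\dots,x_{n-1})$ be a tuple of nodes. A level $\xi$ is \emph{critical} for $\vec x$ if one of the following holds:
\begin{itemize}
\item $\xi=|x_i|$ for some $i$;
\item for some nonempty set $Z$ of entries longer than $\xi$, the sets $Z\re\xi$ and $Z\re(\xi+1)$ differ in size or in rank.
\end{itemize}
Size and rank are nondecreasing, continuous at limits, and bounded in terms of $n$ and $k$. So the number of critical levels is bounded in terms of $n$ and $k$, and sizes and ranks change nowhere else.

Call $\vec x$ \emph{simple} if, at each critical level $\xi$, every letter $x_i(\xi)$ belongs to $\Sigma$ or is an entry of $\vec x$. Let $\vec x$ be simple, with critical levels $\xi_0<\dots<\xi_{h-1}$. Its \emph{shape} records $h$ and, for each $m<h$:
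\begin{itemize}
\item which entries have length $\xi_m$;
\item which of the nodes $x_i\re\xi_m$ coincide;
\item for each $x_i$ longer than $\xi_m$, the letter $x_i(\xi_m)$ if it is in $\Sigma$, and otherwise the least $j$ with $x_i(\xi_m)=x_j$.
\end{itemize}
For each $n$ there are finitely many shapes.

By Lemma \ref{lem.emb}(1), no level in $[b_\alpha,a_\alpha)$ is critical for $e(\vec x)$, and $a_\alpha$ is critical for $e(\vec x)$ exactly when $\alpha$ is critical for $\vec x$. So embeddings preserve simplicity and shape.

\begin{thm}\label{thm.shape}
Assume $\mathrm{EH}(\kappa)$. For each $n$ there is a $t(n,k)<\omega$ with the following property. For every coloring of the simple $n$-tuples with fewer than $\kappa$ colors, there is an embedding $e$ such that the images under $e$ of the simple $n$-tuples take at most $t(n,k)$ colors.
\end{thm}

\begin{proof}
Embeddings compose and preserve shapes, so it suffices to treat one shape, say with $h$ critical levels. For $\vec x$ of this shape and $m<h$, let $\vec x^{\,m}$ be obtained by cutting the entries longer than $\xi_m$ down to length $\xi_m$. Let $\cX_m$ be the set of all such $\vec x^{\,m}$.

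Embeddings commute with this operation, and so map $\cX_m$ into itself. The tuple $\vec x^{\,m}$ determines $\vec x^{\,m-1}$. We show by induction on $m$ that each coloring $c$ of $\cX_m$ with fewer than $\kappa$ colors takes at most $(n!)^m$ values on $e[\cX_m]$, for some embedding $e$. The case $m=h-1$ gives the theorem.

Write a member $\vec y$ of $\cX_m$ as a pair $(\vec w,\vec z\,)$. Here $\vec z$ lists the distinct entries of length $\xi_m$ in order of first occurrence, and $\vec w$ lists the shorter entries. The shape determines the length $d\le n$ of $\vec z$, and determines how to recover $\vec y$ from the pair.

For a $d$-tuple $\vec t$ on one level and $\zeta<\kappa$, let $c_\zeta(\vec t\,)$ be the function
\[
(\vec w,\pi)\mapsto c(\vec w,\vec t\circ\pi).
\]
Here $\vec w$ ranges over tuples of nodes of length less than $\zeta$, and $\pi$ over permutations of $d$. The value is $0$ when the pair does not describe a member of $\cX_m$. Each $c_\zeta$ has fewer than $\kappa$ values, which we code by ordinals. With any well-ordering $\lhd$, this is an instance. Let $S$ be a solution, and let $e$ be an embedding into $S$ as in Lemma \ref{lem.emb}(2).

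If $m=0$, then $d=1$, there are no shorter entries, and $\vec z$ is a faithful extension of the root. So $e(\vec z\,)$ is a faithful extension of the node in $S(0)$, and $c$ is constant on $e[\cX_0]$.

Let $m>0$. Given $\vec y=(\vec w,\vec z\,)=\vec x^{\,m}$, put $\alpha=\xi_{m-1}+1$ and $\vec s=\vec z\re\alpha$. By simplicity, $\vec x^{\,m-1}$ and the shape determine $\vec s$. They also determine $\vec w$. There is no critical level in $[\alpha,\xi_m)$, so $\vec s$ is injective and $\vec z$ is a faithful extension of it.

By (E3), $e(\vec z\,)$ is a faithful extension of $e(\vec s\,)\in S(\alpha)^d$. The entries of $e(\vec w)$ have length less than $b_\alpha$. Now apply Definition \ref{def.inst} with $\zeta=b_\alpha$. It shows that $c(e(\vec y\,))$ depends only on $\vec x^{\,m-1}$ and on the permutation which makes $e(\vec z\,)$ increasing.

Color each member of $\cX_{m-1}$ by the set of colors $c(e(\vec y\,))$, taken over all $\vec y\in\cX_m$ which cut down to it. Each such set has at most $n!$ elements, and there are fewer than $\kappa$ such sets. By induction, some embedding $e'$ leaves at most $(n!)^{m-1}$ of them. Then $e\circ e'$ is as required.
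\end{proof}

\section{The saturated graphs and orders have finite big Ramsey degrees}\label{sec.main}

\begin{lem}\label{lem.copy}
Let $\mathbf A$ be a graph on $\kappa$ which is $K_k$-free if $k$ is finite. There is an embedding $\beta\mapsto t_\beta$ of $\mathbf A$ into $\mathbf G$ such that every finite tuple of nodes $t_\beta$ is simple.
\end{lem}

\begin{proof}
For $\alpha\le\beta$, let $N^\alpha_\beta$ be the set of neighbors of $\beta$ which are at most $\alpha$. Divide $\kappa$ into consecutive intervals, called blocks. Block $\alpha$ consists of a first level, then witness levels, and then a last level $\ell_\alpha$.

For $k=\infty$ there are no witness levels. For finite $k$ there is one for each finite nonempty family $P$ of $K_{k-1}$-free subsets of $\alpha+1$. Let $w(P)\le k-2$ be the size of the largest clique in $\bigcap P$.

Define $t_\beta\in\bT(\ell_\beta)$ by recursion on $\beta$. In each block $\alpha\le\beta$, its letters are as follows.
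\begin{itemize}
\item At the first level: $0$ if $\alpha\in N^\alpha_\beta$, and $*$ otherwise.
\item At the witness level for $P$: $w(P)$ if $N^\alpha_\beta\in P$, and $*$ otherwise.
\item At $\ell_\alpha$, if $\alpha<\beta$: $t_\alpha$ if $\alpha\in N^\alpha_\beta$, and $*$ otherwise.
\end{itemize}

Suppose $k$ is finite. For finite nonempty $u\subseteq\kappa$ and $\alpha\le\min u$, put $w(u,\alpha)=w(\{N^\alpha_\beta:\beta\in u\})$. We claim that
\begin{equation}\label{eq.rank}
\rho(\{t_\beta\re\ell_\alpha:\beta\in u\})=w(u,\alpha),
\end{equation}
and that, if $\alpha<\min u$, the letters at $\ell_\alpha$ do not raise this rank. The proof is by induction on $\alpha$, for all $u$.

Before block $\alpha$ the rank is at most $w(u,\alpha)$, by induction. The first level of the block does not change it. The witness level for $P$ matters only if $P$ contains $N^\alpha_\beta$ for every $\beta\in u$. In that case $w(P)\le w(u,\alpha)$, with equality when $P=\{N^\alpha_\beta:\beta\in u\}$. This gives \eqref{eq.rank}.

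The letters at $\ell_\alpha$ matter only if $\alpha$ is adjacent to all of $u$. By \eqref{eq.rank} for $u\cup\{\alpha\}$, they then contribute at most
\[
1+w(u\cup\{\alpha\},\alpha)\le w(u,\alpha).
\]
The inequality holds because $\alpha$ can be added to any clique counted on the left. This proves the claim.

Hence, for every $k$, each $t_\beta$ is a vertex of $\mathbf G$, and $\beta\mapsto t_\beta$ is a graph embedding. A letter outside $\Sigma$ occurs only at a level $\ell_\alpha$, where it equals $t_\alpha$. No rank changes at $\ell_\alpha$. No two nodes first differ there, since the letter at $\ell_\alpha$ is determined by the first letter of the block. So $\ell_\alpha$ is critical for a tuple only when $t_\alpha$ is one of its entries, and all tuples are simple.
\end{proof}

For the converse direction we use a theorem of Todorcevic \cite{Tod1,Tod2}; see also \cite{Rin}. If $\kappa$ is regular, uncountable and not weakly compact in $L$, then there is an $f:[\kappa]^2\to\omega$ which takes all values on the pairs from each set of size $\kappa$.

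\begin{mainthm}\label{thm.main}
If $G$ is generic for $\bR$ and $\kappa$ is weakly compact in $V$, then in $V[G]$ the cardinal $\kappa$ is weakly compact, $\HLtc(d,{<}\kappa,\kappa)$ holds for all $d$, and $\bQ_\kappa$ and all $\mathcal H_{k,\kappa}$ have finite big Ramsey degrees.

Conversely, in ZFC, $\kappa$ is weakly compact in $L$ whenever $\kappa$ is inaccessible and $\HLtc(1,{<}\kappa,\kappa)$ holds, or $\kappa=\kappa^{<\kappa}>\omega$ and one of these structures has finite big Ramsey degrees.
\end{mainthm}

\begin{proof}
By Theorem \ref{thm.model}, $\mathrm{EH}(\kappa)$ holds in $V[G]$. Lemma \ref{lem.tc} gives the tail cone theorem and weak compactness.

Let the $n$-element subsets of $\mathcal H_{k,\kappa}$ be colored with fewer than $\kappa$ colors. By Lemma \ref{lem.free} and universality, we may regard $\mathbf G$ as an induced subgraph of $\mathcal H_{k,\kappa}$. Color each injective $n$-tuple of vertices of $\mathbf G$ by the color of its range, and all other tuples by $0$. Let $e$ be given by Theorem \ref{thm.shape}, and apply Lemma \ref{lem.copy} to $\mathbf A=\mathcal H_{k,\kappa}$. Then $\{e(t_\beta):\beta<\kappa\}$ is a copy of $\mathcal H_{k,\kappa}$ with at most $t(n,k)$ colors.

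For $\bQ_\kappa$, take $k=\infty$. Order $\bT$ lexicographically, using a linear order of the letters in which $*$ precedes $0$, and putting proper initial segments first. By universality, regard $\bT$ as a suborder of $\bQ_\kappa$.

Let $\prec$ be an ordering of $\kappa$ isomorphic to $\bQ_\kappa$. Define $t_\beta\in\{*,0\}^{2\beta+2}$ as follows: for $\alpha\le\beta$,
\[
t_\beta(2\alpha)=0\iff\alpha\preceq\beta,\qquad
t_\beta(2\alpha+1)=0\iff\alpha\prec\beta.
\]
If $\beta\prec\beta'$, then $t_\beta$ and $t_{\beta'}$ differ on their common domain. Wherever they differ, $t_\beta$ has $*$ and $t_{\beta'}$ has $0$. By (E1) and (E2), every embedding preserves the letters at the first difference. So $\{e(t_\beta):\beta<\kappa\}$ is a copy of $\bQ_\kappa$ for every embedding $e$. All tuples of nodes $t_\beta$ are simple, and Theorem \ref{thm.shape} applies as before.

The first converse is Lemma \ref{lem.tc}. For the second, note that $\kappa$ is regular, and identify the universe of the structure with $\kappa$. If $\kappa$ is not weakly compact in $L$, reduce Todorcevic's coloring modulo $t+1$. This gives $t+1$ colors on the pairs of every copy, for every $t$.
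\end{proof}

\section{Failures of the tail cone theorem}\label{sec.fail}

Hajnal and Komj\'ath \cite{HK1,HK2} forced negative partition relations for graphs and linear orders which hold for hosts of every size. The first part of the next theorem is in that spirit. Both parts concern the single tree $2^{<\kappa}$.

\begin{thm}\label{thm.fail}
$\HLtc(1,{<}\kappa,\kappa)$ fails at every inaccessible $\kappa$ in each of the following models:
\begin{enumerate}
\item the extension $V[g]$ of any model $V$ by one Cohen real;
\item $L$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $t\in2^{<\kappa}$ choose a name $\nu_t\in V$, in the form of a sequence of length $|t|$ of sets of Cohen conditions, such that $t(\xi)=1$ exactly when $\nu_t(\xi)$ meets the generic filter $g$. Put $c_\zeta(t)=\nu_t\re\zeta$, and suppose $S$ is as in Definition \ref{def.tc}.

Let $\zeta_0=0$, $\zeta_{n+1}=a_{\zeta_n}+1$ and $\delta=\sup_n\zeta_n$. For $\sigma\in2^n$ choose $s_\sigma\in S(\zeta_n)$ so that $s_{\sigma^\frown i}\supseteq{s_\sigma}^\frown i$, and put $w_\sigma=c_{\zeta_n}(s_\sigma)$. By homogeneity, $w_{\sigma^\frown0}$ and $w_{\sigma^\frown1}$ extend $w_\sigma$. They differ at $a_{\zeta_n}$.

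For $b\in2^\omega\cap V[g]$, take $t\in S(\delta)$ above all $s_{b\re n}$. Then $w_b:=\bigcup_nw_{b\re n}=\nu_t\re\delta$ belongs to $V$.

Let $K$ be the tree of proper initial segments of the $w_b$, and fix a name $\dot K$. For each $b$, some $p\in g$ forces that all proper initial segments of $w_b$ lie in $\dot K$. By the Baire Category Theorem, a single $p\in g$ does so for a set of $b$ which is dense above some $\sigma$. So the part $K'$ of $K$ above $w_\sigma$ is
\[
\{w\supseteq w_\sigma:p\Vdash\check w\in\dot K\},
\]
which belongs to $V$. The splitting nodes of $K'$ form a copy of $2^{<\omega}$, and we may fix an isomorphism in $V$. Some $w_b$ follows the Cohen real through this copy. As $w_b\in V$, the Cohen real lies in $V$, a contradiction.

(2) Work in $L$. Let $c_\zeta(t)$ be the first order theory of $(L_\kappa,\in,t,\xi)_{\xi<\zeta}$, and suppose $S$ is as in Definition \ref{def.tc}. Choose an uncountable limit cardinal $\delta<\kappa$ with $a_\zeta<\delta$ for all $\zeta<\delta$. The set
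\[
\Theta=\{(\zeta,s,c_\zeta(s)):\zeta<\delta,\ s\in S(\zeta)\}
\]
is a subset of $L_\delta$, so $\Theta\in L_{\beta_0}$ for some $\beta_0<\delta^+$. Since $|Y(\delta)|=2^\delta$, there is a $t\in S(\delta)$ with $t\re\delta\notin L_{\beta_0}$.

Collapse the elements of $L_\kappa$ definable from $t$ and ordinals below $\delta$ to some $L_\beta$, and let $\bar t$ be the image of $t$. Then $t\re\delta=\bar t\re\delta\in L_\beta$. Hence $\beta>\beta_0$ and $\Theta\in L_\beta$.

By homogeneity, the theory of $(L_\beta,\in,\bar t,\xi)_{\xi<\delta}$ is $\bigcup_{\zeta<\delta}c_\zeta(t\re a_\zeta)$. It is computed from $\Theta$ and $t\re\delta$, so it is an element of $L_\beta$. But every element of $L_\beta$ is definable from $\bar t$ and finitely many ordinals below $\delta$. This contradicts Tarski's theorem on the undefinability of truth.
\end{proof}

\begin{rem}
By part (1), no large cardinal property of $\kappa$ which is preserved by small forcing implies the tail cone theorem.

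Part (1) also conflicts with the assertion, in Section 4 of the arXiv version of \cite{DH2}, that small forcing preserves $\HLtc$. That paper evaluates a strong subtree of a tree of names, and the resulting tree need not contain limits of the new branches. Its preservation theorem for the somewhere dense form (Theorem 4.1 there) does not involve limit nodes and is unaffected.
\end{rem}

\section{Future Directions}

Our bounds $t(n,k)$ are far from sharp. We have not shown that the exact degrees of \cite{DLM1,DLM2} hold in $V[G]$, and the exact degrees of $\mathcal H_{k,\kappa}$ remain to be found. The iteration $\bR$ violates the Generalized Continuum Hypothesis at many cardinals below $\kappa$, which suggests the following.

\begin{question}
Is it consistent with GCH that $\bQ_\kappa$, or some $\mathcal H_{k,\kappa}$, has finite big Ramsey degrees for an uncountable $\kappa$?
\end{question}

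\end{document}
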